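\documentclass[a4paper]{article}

\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}
\let\div\relax\DeclareMathOperator{\div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\set}[2]{\left\{ #1 \mid #2 \right\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A duality proof of the characterisation of almost-minimisers for semilinear variational problems in $L^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Katzourakis and Moser characterised the almost-minimisers of the functional
$E_\infty(u) = \esssup_\Omega |A : D^2 u + b(x, u, Du)|$ by a system of two partial
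differential equations, which they derived as a limit of penalised $L^p$-problems.
We derive the system from the Hahn-Banach theorem and one local regularity lemma.
The same lemma serves for the converse. The proof does not need their admissibility
hypothesis on the operator, and it works for boundaries of class $C^2$ instead of $C^3$.
\end{abstract}

\section{Introduction}

A functional given by an $L^\infty$-norm has no derivative in general, so it is not obvious
which differential equation describes its minimisers. The traditional way to find one, going
back to Aronsson \cite{Aronsson}, is to study an $L^p$-norm instead and let $p \to \infty$.
For second order problems, Katzourakis and Moser showed that this leads to a system that is
both necessary and sufficient. They first treated functionals of the Laplacian \cite{KM19}
and then semilinear operators \cite{KM23}. In this paper we give a direct proof of the
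latter result.

Later work in this direction also passes through $L^p$-problems. Examples are \cite{KM24}, on
more general supremands with a constant coefficient matrix in $C^2$-domains, and \cite{CK}, on
eigenvalue problems of higher order. Optimality conditions have been obtained without
approximation by Bungert and Korolev \cite{BK}, who apply convex duality to a first order
problem, and by Katzourakis \cite{K26}, whose condition is an inequality for one-sided
derivatives rather than a system of equations.

Our setting is that of \cite{KM23}. Let $\Omega \subseteq \R^n$ be a bounded, connected, open
set with Lipschitz boundary. Let $A \in C^2(\overline{\Omega}; \R^{n \times n})$ be symmetric
and uniformly positive definite, and let $b \in C^2(\overline{\Omega} \times \R \times \R^n)$,
with variables $(x, y, z)$. Put
\[
S(u) = A : D^2 u + b(x, u, Du), \qquad E_\infty(u) = \esssup_\Omega |S(u)|.
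\]
The relevant spaces are
\[
\W^{2, \infty}(\Omega) = \bigcap_{1 < q < \infty} \set{u \in W^{2, q}(\Omega)}{A : D^2 u \in L^\infty(\Omega)}
\]
and $\W_0^{2, \infty}(\Omega) = \W^{2, \infty}(\Omega) \cap W_0^{2, 2}(\Omega)$. Both are
contained in $C^1(\overline{\Omega})$ by the Sobolev embedding theorem.

\begin{definition}[Almost-minimiser \cite{KM23}] \label{def:almost}
We call $u \in \W^{2, \infty}(\Omega)$ an \emph{almost-minimiser} of $E_\infty$ if, for some $M \in \R$,
\[
E_\infty(u) \le E_\infty(u + \phi) + M \|\phi\|_{W^{1, \infty}(\Omega)}^2
\quad \text{for all } \phi \in \W_0^{2, \infty}(\Omega).
\]
\end{definition}

The linearisation of $S$ at $u$ is
\[
S_u' \phi = A : D^2 \phi + b_z(x, u, Du) \cdot D\phi + b_y(x, u, Du) \phi,
\]
and $S_u^*$ denotes its formal adjoint. For $e \ge 0$ and $f \in L^1(\Omega)$, consider the system
\begin{align}
|f| S(u) & = e f, \label{eq:EL1} \\
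S_u^* f & = 0. \label{eq:EL2}
\end{align}
The first equation is understood almost everywhere. The second is understood weakly, that is,
$\int_\Omega f S_u' \phi \, dx = 0$ for all $\phi \in C_0^\infty(\Omega)$.

The characterisation consists of two statements.

\begin{theorem} \label{thm:sufficiency}
Let $u \in \W^{2, \infty}(\Omega)$. If \eqref{eq:EL1} and \eqref{eq:EL2} hold for some $e \ge 0$
and some $f \in L^1(\Omega) \setminus \{0\}$, then $u$ is an almost-minimiser of $E_\infty$.
\end{theorem}

\begin{theorem} \label{thm:necessity}
Let $\partial \Omega$ be of class $C^2$ and let $u_0 \in C^2(\overline{\Omega})$. For every
almost-minimiser $u \in u_0 + \W_0^{2, \infty}(\Omega)$ of $E_\infty$, there is a function
$f \in L^1(\Omega) \setminus \{0\}$ such that \eqref{eq:EL1} and \eqref{eq:EL2} hold with
$e = E_\infty(u)$.
\end{theorem}

Theorem \ref{thm:sufficiency} is \cite[Theorem 2]{KM23}. (We use the numbering of the arXiv
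version.) Theorem \ref{thm:necessity} contains \cite[Theorem 4]{KM23}, where it is assumed in
addition that $\partial \Omega$ is of class $C^3$ and that $S$ is \emph{admissible}. This means
that for fixed boundary data and all large $p$, a bound for $\|S(u)\|_{L^p(\Omega)}$ implies a
bound for $\|u\|_{W^{2, p}(\Omega)}$. The statement there reads $e > 0$, which holds unless
$S(u) = 0$. In that exceptional case \eqref{eq:EL1} forces $e = 0$, and this is also the value
chosen in the proof in \cite{KM23}.

The idea of our proof is that almost-minimality is a linear condition. It says that $0$ is a
best approximation to $S(u)$ from the subspace $S_u' \W_0^{2, \infty}(\Omega)$ of
$L^\infty(\Omega)$. The Hahn-Banach theorem therefore supplies a multiplier in
$(L^\infty(\Omega))^*$. We show that away from the boundary, the multiplier is given by a
function $f$, and a single test function shows that $f \neq 0$. No auxiliary variational
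problem has to be solved, and no limit has to be identified. This is why admissibility
disappears. Beyond textbook results, the only input is the fact that solutions of linear
elliptic equations have negligible nodal sets. As in \cite{KM23}, it is used for Theorem
\ref{thm:sufficiency} only.

Several of the ingredients have a history. The description of best approximations by
annihilating functionals is classical \cite{Singer}, and Fisher and Jerome \cite{FJ74, FJ75}
studied the minimisation of $\|Lu\|_{L^\infty}$ for linear differential operators $L$ in the
1970s. Strebel's frame mapping criterion for quasiconformal maps \cite{Strebel} prevents a dual
extremal from escaping to the boundary by the same principle that we use. Regularity for
adjoint equations is commonly proved by duality; see \cite{BKR} and \cite[Lemma 6]{KM23}. From
\cite{KM23} we take the use of nodal sets, the one-sided mollifiers, the treatment of the case
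$S(u) = 0$, and the boundary corrector built from the square of the distance function (see also
\cite[Lemma 8]{KM19}). No result of these papers is assumed here.

Section \ref{sec:adjoint} contains three lemmas on the adjoint equation. Theorems
\ref{thm:sufficiency} and \ref{thm:necessity} are proved in Sections \ref{sec:sufficiency} and
\ref{sec:necessity}, respectively. Section \ref{sec:examples}, which is not needed for the
proofs, gives two examples concerning the hypotheses of Theorem \ref{thm:necessity}.

\section{The adjoint equation} \label{sec:adjoint}

From now on we fix $u \in \W^{2, \infty}(\Omega)$ and write
\[
L = S_u', \qquad B = b_z(x, u, Du), \qquad c = b_y(x, u, Du), \qquad \beta = B - \div A.
\]
Thus
\begin{equation} \label{eq:L}
L\phi = A : D^2 \phi + B \cdot D\phi + c\phi = \div(A D\phi) + \beta \cdot D\phi + c\phi.
\end{equation}
The coefficients are continuous on $\overline{\Omega}$, so $L$ maps $\W^{2, \infty}(\Omega)$
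into $L^\infty(\Omega)$. By the chain rule, $\beta \in W^{1, q}(\Omega; \R^n)$ for every
$q < \infty$. We write $1_K$ for the characteristic function of a set $K$.

We use two known facts. They concern operators
$Pv = \div(A Dv) + \tilde{\beta} \cdot Dv + \tilde{c} v$ with continuous coefficients
$\tilde{\beta}$ and $\tilde{c}$ in an open set $U \subseteq \Omega$.
\begin{itemize}
\item[(R)] \emph{Interior regularity} \cite[Theorems 8.8 and 9.11, Lemma 9.16]{GT}, combined with
the Sobolev embedding theorem. Let $v \in W_\loc^{1, 2}(U)$ solve $Pv = g$ weakly, where
$g \in L_\loc^q(U)$ for all $q < \infty$. Then $v \in W_\loc^{2, q}(U)$ for all $q < \infty$, and
so $v \in C^1(U)$. If $g = 0$ and $K \subset U$ is compact, then
$\sup_K (|v| + |Dv|) \le C \|v\|_{L^2(U)}$ with $C$ independent of $v$.
\item[(N)] \emph{Nodal sets} \cite[Theorem 1.7]{HS}, combined with unique continuation \cite{AKS}.
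If $U$ is connected and $v \in \bigcap_{q < \infty} W_\loc^{2, q}(U)$ solves $Pv = 0$, then
either $v \equiv 0$ or $v \neq 0$ almost everywhere. (For $n = 1$, this follows from the
uniqueness theorem for ordinary differential equations.)
\end{itemize}

The first lemma is a version of Weyl's lemma for functionals on $L^\infty(\Omega)$. It gives
absolute continuity and differentiability in one step, because the error caused by a cut-off
function is supported where the auxiliary solution satisfies a homogeneous equation.

\begin{lemma} \label{lem:representation}
Let $\ell \in (L^\infty(\Omega))^*$ satisfy $\ell(L\phi) = 0$ for all
$\phi \in \W_0^{2, \infty}(\Omega)$. Then there exists
$f \in L^1(\Omega) \cap W_\loc^{1, 2}(\Omega)$ such that
\begin{equation} \label{eq:representation}
\ell(g) = \int_\Omega f g \, dx
\end{equation}
for all $g \in L^\infty(\Omega)$ with compact support in $\Omega$. In particular, $f$ is a weak
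solution of \eqref{eq:EL2}.
\end{lemma}

\begin{proof}
By the Poincar\'e inequality, every point of $\Omega$ is the centre of a ball $U \Subset \Omega$
so small that the bilinear form of $-L$ is coercive on $W_0^{1, 2}(U)$. Let $V$ be the
concentric ball of half the radius. Choose $\chi \in C_0^\infty(U)$ with $\chi = 1$ near
$\overline{V}$, and set $K = \supp D\chi$.

Let $g \in L^\infty(V)$, extended by $0$. The Lax-Milgram theorem gives $v \in W_0^{1, 2}(U)$
with $Lv = g$ and $\|v\|_{W^{1, 2}(U)} \le C_1 \|g\|_{W^{-1, 2}(U)}$. By (R) and the equation,
$\chi v \in \W_0^{2, \infty}(\Omega)$. Moreover,
\[
L(\chi v) = g + 2 A D\chi \cdot Dv + (A : D^2 \chi + B \cdot D\chi) v.
\]
The functional $\ell$ annihilates the left-hand side, and the last two terms are supported in
$K$. Since $Lv = 0$ in the neighbourhood $U \setminus \overline{V}$ of $K$, the estimate in (R) yields
\[
|\ell(g)| \le C_2 \sup_K (|v| + |Dv|) \le C_3 \|v\|_{L^2(U)} \le C_1 C_3 \|g\|_{W^{-1, 2}(U)},
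\]
with constants independent of $g$. Hence the restriction of $\ell$ to $L^\infty(V)$ extends to a
bounded functional on $W^{-1, 2}(U)$. It is therefore represented by a function in
$W_0^{1, 2}(U)$.

The functions obtained for two such balls $V$ agree on their intersection, so together they
define $f \in W_\loc^{1, 2}(\Omega)$. Any compactly supported $g$ is a finite sum of bounded
functions each vanishing outside one of the balls, and \eqref{eq:representation} follows.
Finally, $\int_F |f| \, dx = \ell(1_F \sgn f) \le \|\ell\|$ for every compact
$F \subset \Omega$. Thus $f \in L^1(\Omega)$.
\end{proof}

The other two lemmas are needed only for Theorem \ref{thm:sufficiency}. One of them enlarges
the class of test functions.

\begin{lemma} \label{lem:testing}
If $f \in L^1(\Omega)$ is a weak solution of \eqref{eq:EL2}, then
$\int_\Omega f L\phi \, dx = 0$ for all $\phi \in \W_0^{2, \infty}(\Omega)$.
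\end{lemma}

\begin{proof}
Extended by $0$, the function $\phi$ belongs to $W^{2, q}(\R^n)$ for all $q < \infty$.
Multiplication by smooth functions preserves $\W_0^{2, \infty}(\Omega)$. Using a partition of
unity, we may thus assume that $\supp \phi$ is a compact subset either of $\Omega$ or of an open
cylinder in which, after a rotation, $\Omega$ is the region above a Lipschitz graph. Let
$\Lambda$ be the Lipschitz constant of the graph, or $\Lambda = 0$ in the first case. Choose a
mollifier $\eta \ge 0$ with compact support in $\set{(y', y_n) \in B_1(0)}{y_n > \Lambda |y'|}$,
and set $\eta_\epsilon(y) = \epsilon^{-n} \eta(y/\epsilon)$. For small $\epsilon > 0$, we then
have $\phi_\epsilon = \eta_\epsilon * \phi \in C_0^\infty(\Omega)$.

For $x \in \Omega$,
\[
A(x) : D^2 \phi_\epsilon(x) = \eta_\epsilon * (A : D^2 \phi)(x)
+ \int_\Omega \eta_\epsilon(x - y) (A(x) - A(y)) : D^2 \phi(y) \, dy.
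\]
The first term is bounded by $\|A : D^2 \phi\|_{L^\infty(\Omega)}$. As $A$ is Lipschitz
continuous, H\"older's inequality bounds the second by
$C \epsilon^{1 - n/q} \|D^2 \phi\|_{L^q(\Omega)}$ for any fixed $q > n$. The functions
$\phi_\epsilon$ and $D\phi_\epsilon$ are uniformly bounded, too. So $L\phi_\epsilon$ is bounded
in $L^\infty(\Omega)$. It converges to $L\phi$ in $L^2(\Omega)$, and hence almost everywhere
along a sequence $\epsilon \searrow 0$. Since $\int_\Omega f L\phi_\epsilon \, dx = 0$, the
dominated convergence theorem gives the claim.
\end{proof}

Lastly, we apply (N) to the adjoint equation. Its zeroth order coefficient contains
$\div \beta$, which may be unbounded, so we change the unknown first.

\begin{lemma} \label{lem:nodal}
If $f \in W_\loc^{1, 2}(\Omega) \setminus \{0\}$ is a weak solution of \eqref{eq:EL2}, then
$f \neq 0$ almost everywhere.
\end{lemma}

\begin{proof}
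By \eqref{eq:L}, the equation is $\div(A Df - f\beta) + cf = 0$. Let
$\gamma \in W_0^{1, 2}(\Omega)$ solve $\div(A D\gamma) = \div \beta$. Then
$\gamma \in C^1(\Omega)$ by (R), so the vector field $X = A D\gamma - \beta$ is continuous and
divergence free. For $w = \exp(-\gamma) f$, we have $A Df - f\beta = \exp(\gamma) (A Dw + wX)$.
Therefore,
\[
\div(A Dw) + (A D\gamma + X) \cdot Dw + (X \cdot D\gamma + c) w = 0
\]
weakly. These coefficients are continuous, and (R) and (N) show that $w \neq 0$ almost everywhere.
\end{proof}

\section{Sufficiency of the system} \label{sec:sufficiency}

We begin by removing the nonlinearity from Definition \ref{def:almost}.

\begin{lemma} \label{lem:linear}
The function $u$ is an almost-minimiser of $E_\infty$ if, and only if,
\begin{equation} \label{eq:linear}
E_\infty(u) \le \|S(u) + L\phi\|_{L^\infty(\Omega)} \quad \text{for all } \phi \in \W_0^{2, \infty}(\Omega).
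\end{equation}
\end{lemma}

\begin{proof}
Taylor's theorem, applied to $b$, gives a constant $C$ such that
\[
\|S(u + \phi) - S(u) - L\phi\|_{L^\infty(\Omega)} \le C \|\phi\|_{W^{1, \infty}(\Omega)}^2
\quad \text{if } \|\phi\|_{W^{1, \infty}(\Omega)} \le 1.
\]
Thus \eqref{eq:linear} implies the inequality of Definition \ref{def:almost} with
$M = \max\{C, E_\infty(u)\}$; for $\|\phi\|_{W^{1, \infty}(\Omega)} > 1$, that inequality is trivial.

Conversely, let $u$ be an almost-minimiser and fix $\phi$. As $t \searrow 0$,
\[
\begin{split}
E_\infty(u) & \le \|S(u) + tL\phi\|_{L^\infty(\Omega)} + O(t^2) \\
& \le (1 - t) E_\infty(u) + t \|S(u) + L\phi\|_{L^\infty(\Omega)} + O(t^2).
\end{split}
\]
Subtracting $(1 - t) E_\infty(u)$ and dividing by $t$, we obtain \eqref{eq:linear} in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sufficiency}]
By Lemma \ref{lem:testing}, the functional $g \mapsto \int_\Omega fg \, dx$ satisfies the
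hypothesis of Lemma \ref{lem:representation}. Hence $f \in W_\loc^{1, 2}(\Omega)$, and
$f \neq 0$ almost everywhere by Lemma \ref{lem:nodal}. Equation \eqref{eq:EL1} now says that
$S(u) = e \sgn f$, and so $E_\infty(u) = e$. For $\phi \in \W_0^{2, \infty}(\Omega)$, Lemma
\ref{lem:testing} gives
\[
e \|f\|_{L^1(\Omega)} = \int_\Omega f (S(u) + L\phi) \, dx
\le \|f\|_{L^1(\Omega)} \|S(u) + L\phi\|_{L^\infty(\Omega)}.
\]
This is \eqref{eq:linear}.
\end{proof}

\section{Necessity of the system} \label{sec:necessity}

This direction uses only Lemmas \ref{lem:representation} and \ref{lem:linear}.

\begin{proof}[Proof of Theorem \ref{thm:necessity}]
Let $e = E_\infty(u)$. If $e = 0$, then any non-trivial solution of \eqref{eq:EL2} in
$L^1(\Omega)$ will do. By the Fredholm alternative, the equation
$\div(A Df - f\beta) + cf = 0$ has a solution in $W_0^{1, 2}(\Omega) \setminus \{0\}$ or one in
$1 + W_0^{1, 2}(\Omega)$, and either is suitable.

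Now let $e > 0$. By Lemma \ref{lem:linear}, the distance in $L^\infty(\Omega)$ from $S(u)$ to the
subspace $L\W_0^{2, \infty}(\Omega)$ is $e$. The Hahn-Banach theorem provides
$\ell \in (L^\infty(\Omega))^*$ with
\[
\|\ell\| = 1, \qquad \ell(S(u)) = e, \qquad \ell(L\phi) = 0 \quad \text{for all } \phi \in \W_0^{2, \infty}(\Omega).
\]
Let $f \in L^1(\Omega)$ be the function from Lemma \ref{lem:representation}. It satisfies
\eqref{eq:EL2}.

To prove \eqref{eq:EL1}, let $K \subset \Omega$ be compact. The function
$S(u) + 1_K (e \sgn f - S(u))$ is bounded by $e$ in modulus. Applying $\ell$ to it and using
\eqref{eq:representation}, we find that
\[
e + \int_K (e|f| - f S(u)) \, dx \le e.
\]
The integrand is non-negative and $K$ is arbitrary. Hence $f S(u) = e|f|$ almost everywhere, and
multiplication by $\sgn f$ gives \eqref{eq:EL1}.

We still have to exclude that $f = 0$. In the function $h = S(u) - L(u - u_0)$, the second
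derivatives of $u$ cancel:
\[
h = A : D^2 u_0 + b(x, u, Du) - B \cdot D(u - u_0) - c(u - u_0).
\]
So $h$ is continuous on $\overline{\Omega}$. Let $\rho \in C^2(\overline{\Omega})$ coincide with
the distance to $\partial \Omega$ near $\partial \Omega$ \cite[Lemma 14.16]{GT}. For any
polynomial $\psi$, the function $\psi \rho^2 \in C^2(\overline{\Omega})$ vanishes on
$\partial \Omega$ together with its gradient. It therefore belongs to
$\W_0^{2, \infty}(\Omega)$, and
\[
L(\psi \rho^2) = 2\psi \, A D\rho \cdot D\rho \quad \text{on } \partial \Omega.
\]
As $A D\rho \cdot D\rho > 0$ on $\partial \Omega$, the Weierstrass approximation theorem lets us
choose $\psi$ such that the continuous function $g = h - L(\psi \rho^2)$ satisfies $|g| < e/2$ on
$\partial \Omega$. Then $K = \set{x \in \overline{\Omega}}{|g(x)| \ge e/2}$ is a compact subset of
$\Omega$. Since $S(u) - g = L(u - u_0 + \psi \rho^2)$ is annihilated by $\ell$, we obtain
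\[
e = \ell(g) = \ell(1_{\Omega \setminus K} \, g) + \int_K fg \, dx \le \frac{e}{2} + \int_K fg \, dx.
\]
Thus $f \neq 0$.
\end{proof}

\section{Two examples} \label{sec:examples}

The first example shows that Theorem \ref{thm:necessity} covers operators that are excluded in
\cite{KM23}.

\begin{proposition}
In the unit ball $\Omega \subset \R^3$, the operator $S(u) = \Delta u + u^5$ is not admissible.
\end{proposition}

\begin{proof}
The well-known solutions $U_\delta(x) = 3^{1/4} \delta^{1/2} (\delta^2 + |x|^2)^{-1/2}$ of
$S(U_\delta) = 0$ converge to $0$ in $C_\loc^2(\R^3 \setminus \{0\})$ as $\delta \searrow 0$, while
$U_\delta(0) \to \infty$. Let $\chi \in C_0^\infty(\Omega)$ equal $1$ near $0$. Then
$S(\chi U_\delta) \to 0$ uniformly. But the functions $\chi U_\delta$ are unbounded in
$L^\infty(\Omega)$, and hence in $W^{2, p}(\Omega)$ for every $p > 3/2$.
\end{proof}

The second example shows that Theorem \ref{thm:necessity} is false for Lipschitz domains, because
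the multiplier can concentrate at a corner.

\begin{proposition}
Let $\Omega = (0, 1)^2$ and $S = \Delta$. Then $u(x) = x_1^2/2 - x_1^3/6$ minimises $E_\infty$ in
$u + \W_0^{2, \infty}(\Omega)$, but \eqref{eq:EL1} and \eqref{eq:EL2} do not hold for any
$e \ge 0$ and $f \in L^1(\Omega) \setminus \{0\}$.
\end{proposition}

\begin{proof}
We have $\Delta u = 1 - x_1$ and $E_\infty(u) = 1$. For $\delta \in (0, 1)$, define in polar coordinates
\[
f_\delta = r^{\delta - 2} \cos\bigl((2 - \delta)(\theta - \pi/4)\bigr).
\]
This function is positive, harmonic, and integrable in $\Omega$, with
$\int_\Omega f_\delta \, dx \ge 1/\delta$ and $\int_\Omega x_1 f_\delta \, dx \le \pi$. For
$\phi \in \W_0^{2, \infty}(\Omega)$, Lemma \ref{lem:testing} gives
\[
E_\infty(u + \phi) \ge \frac{\int_\Omega f_\delta \, \Delta(u + \phi) \, dx}{\int_\Omega f_\delta \, dx}
= \frac{\int_\Omega f_\delta (1 - x_1) \, dx}{\int_\Omega f_\delta \, dx} \ge 1 - \pi \delta.
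\]
Letting $\delta \searrow 0$, we see that $u$ is a minimiser. A non-trivial solution of the system
would make $|\Delta u|$ constant, as shown in the proof of Theorem \ref{thm:sufficiency}, and this
is not the case.
\end{proof}

\end{document}
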